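\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\MJ}{\mathcal{M}\mathrm{J}}
\newcommand{\Mp}{\mathrm{Mp}_2(\Z)}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ov}{\overline}
\newcommand{\lapH}{\Delta^{\rH}}
\newcommand{\xiH}{\xi^{\rH}}
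\newcommand{\muh}{\widehat{\mu}}

\begin{document}

\title[Pole orders of harmonic Maass-Jacobi forms]{Pole orders and the structure of harmonic\\ Maass-Jacobi forms with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Raum, and Richter determined the structure of the space of $\rH$-harmonic Maass-Jacobi forms with singularities and gave a theta-like decomposition in negative index. We derive both theorems from a short local count of pole orders and an integration by parts. Moving poles are allowed throughout. The $\muh$-functions in the original statement of the decomposition need a meromorphic correction, and we construct the corrected functions directly.
\end{abstract}

\maketitle

\section{Introduction}

The function $\muh$ of Zwegers \cite{Zw1} transforms like a Jacobi form, but it has poles and is not meromorphic. Bringmann, Raum, and Richter \cite{BRR}, building on \cite{BS,BR}, placed such functions in the space $\MJ^{\Delta,\rH}_{k,m}$ of \emph{$\rH$-harmonic Maass-Jacobi forms} of weight $k$ and index $m\neq0$ (see Definition~\ref{def:forms}). They described this space in two theorems. In this paper we give simpler proofs of both.

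The relevant subspaces are cut out by the operators $\xi_{k,m}$ and $\xiH_{k,m}$ in \eqref{eq:xi}. One changes the superscript $\Delta$ to $\delta$ for the kernel of $\xi_{k,m}$, and $\rH$ to $\rh$ for the kernel of $\xiH_{k,m}$. One drops the prefix $\mathcal M$ for forms without singularities. The first result is \cite[Theorem~1.1]{BRR}.

\begin{theorem}\label{thm:structure}
\
\begin{enumerate}[(1)]
\item One has $\J^{\Delta,\rH}_{k,m}=\J^{\Delta,\rh}_{k,m}$ and $\J^{\delta,\rH}_{k,m}=\J^{\delta,\rh}_{k,m}$. These spaces are zero for $m<0$.
\item One has $\MJ^{\Delta,\rh}_{k,m}=\J^{\Delta,\rh}_{k,m}+\MJ^{\delta,\rh}_{k,m}$. For $m<0$, every element of this space is meromorphic.
\item One has $\MJ^{\Delta,\rH}_{k,m}=\J^{\Delta,\rh}_{k,m}+\MJ^{\delta,\rH}_{k,m}$. For $m<0$, the operator $\xi_{k,m}$ vanishes on this space.
\item For $m>0$, one has $\MJ^{\Delta,\rH}_{k,m}=\MJ^{\Delta,\rh}_{k,m}$ and $\MJ^{\delta,\rH}_{k,m}=\MJ^{\delta,\rh}_{k,m}$.
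\end{enumerate}
\end{theorem}

The second result is the theta-like decomposition \cite[Theorems~1.3 and~5.2]{BRR}. It involves the space $M^!_{k-\frac12,\check\rho_m}$ of weakly holomorphic vector-valued modular forms (see Section~\ref{sec:forms}) and the functions $\muh_{m,l}$ in \eqref{eq:muhat}.

\begin{theorem}\label{thm:theta}
For $m>0$, the assignment $(h_l)_l\mapsto\sum_{l\bmod 2m}h_l\,\muh_{m,l}$ induces an isomorphism
\[
M^!_{k-\frac12,\check\rho_m}\;\longrightarrow\;\MJ^{\delta,\rH}_{k,-m}\big/\MJ^{\delta,\rh}_{k,-m}.
\]
\end{theorem}

This statement contains one repair. The functions called $\muh_{m,l}$ in \cite{BRR} are not modular for the full Jacobi group, so the map as printed there does not take values in the stated space. Ours have the same non-holomorphic parts and differ from them only by meromorphic functions. Remark~\ref{rem:printed} verifies both claims.

The main difficulty in both theorems is to show that $\xiH_{k,m}\phi$ and $\xi_{k,m}\phi$ have no singularities. In \cite[Section~4]{BRR}, the Weierstrass preparation theorem is used to expand $\phi$ along a moving pole. An induction on Laurent coefficients, followed by a comparison under $\tau\mapsto-1/\tau$, then excludes poles for an auxiliary space of skew-Maass-Jacobi forms. That space is linked to the original one by a classification of Fourier coefficients. Westerholt-Raum \cite{WR} later extended the decomposition to lattice index. We know of no other proofs.

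We replace these steps by Proposition~\ref{prop:poles}, which uses no modularity. An $\rH$-harmonic function is an $n$-th derivative with respect to $\ov z$ for every $n$. Since its poles have finite order, $\partial_{\ov z}$ cannot raise that order. Since its singularities are isolated in $z$, the derivative $\partial_z$ then must raise it. The differential equations for $\xiH_{k,m}\phi$ and $\xi_{k,m}\phi$ now leave no room for poles. One integration by parts gives all of Theorem~\ref{thm:structure}, apart from (2) and (3) in positive index.

That remaining case requires a preimage under $\xi_{k,m}$ of a form \emph{without} singularities. Here \cite{BRR} quotes the Poincar\'e series of \cite{BR}, and we quote Bruinier and Funke \cite{BF}. Our other inputs are textbook facts. In particular, we do not use the transformation laws of Zwegers's functions. We also include two lemmas (Lemmas~\ref{lem:growth} and~\ref{lem:tame}) which serve only to track growth at the cusp, a point treated briefly in \cite{BRR}.

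Section~\ref{sec:operators} collects identities between differential operators, and Section~\ref{sec:forms} contains the definitions and the quoted results. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:singularities} and Theorem~\ref{thm:theta} in Section~\ref{sec:theta}.

\section{Covariant differential operators}\label{sec:operators}

Write $\tau=x+iy\in\HH$, $z=u+iv\in\C$, $e(w)=e^{2\pi iw}$, $q=e(\tau)$, $\zeta=e(z)$, and $\Lambda_\tau=\Z\tau+\Z$. Let $m\ne0$ be an integer (see Remark~\ref{rem:half}). A function $\phi(\tau,z)$ is \emph{elliptic of index $m$} if
\[
\phi(\tau,z+1)=\phi(\tau,z)=q^m\zeta^{2m}\phi(\tau,z+\tau).
\]
For $k\in\frac12\Z$ and $\gamma=\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),\omega\right)\in\Mp$, where $\omega^2=c\tau+d$, set
\[
\phi|_{k,m}\gamma:=\omega^{-2k}\,e\Big(\frac{-mcz^2}{c\tau+d}\Big)\,\phi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big),
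\qquad
\phi|^{\sk}_{k,m}\gamma:=\ov\omega^{\,1-2k}\,\phi|_{\frac12,m}\gamma .
\]
We call $\phi$ \emph{invariant} (resp.\ \emph{skew-invariant}) of weight $k$ and index $m$ if it is elliptic of index $m$ and fixed by all $|_{k,m}\gamma$ (resp.\ all $|^{\sk}_{k,m}\gamma$).

The raising and lowering operators are
\begin{align*}
X_+^{k}&:=2i\Big(\partial_\tau+\frac vy\partial_z+2\pi im\frac{v^2}{y^2}\Big)+\frac ky,
&X_-&:=-2iy\,(y\partial_{\ov\tau}+v\partial_{\ov z}),\\
Y_+&:=i\partial_z-4\pi m\frac vy=i\,e^{4\pi mv^2/y}\,\partial_z\,e^{-4\pi mv^2/y},
&Y_-&:=-iy\,\partial_{\ov z}.
\end{align*}
They are covariant for the Jacobi group: $X_\pm$ and $Y_\pm$ preserve the index $m$ and shift the weight by $\pm2$ and $\pm1$, respectively (see \cite{BS} or \cite[Section~2]{CR}). As in \cite{BRR}, define the Heisenberg Laplace operator $\lapH_m:=Y_+Y_-$, the heat operator $L_m:=8\pi im\partial_\tau-\partial_z^2$, and the Casimir operator
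\[
\cC_{k,m}:=2X_+^{k-2}X_--\tfrac1{2\pi m}\big(X_+^{k-2}Y_-^2-Y_+^2X_-\big)+\tfrac{k-2}{2\pi m}Y_+Y_- .
\]
With $D_m:=X_--\frac1{4\pi m}Y_-^2$, put
\begin{equation}\label{eq:xi}
\xi_{k,m}\phi:=y^{k-\frac52}D_m\phi,\qquad
\xiH_{k,m}\phi:=(-my)^{-\frac12}\,e^{-4\pi mv^2/y}\;\ov{Y_-\phi}.
\end{equation}
Covariance of $X_-$ and $Y_-$ implies that these two operators carry $|_{k,m}$ to $|^{\sk}_{3-k,m}$ and $|^{\sk}_{k,-m}$, respectively, and likewise for the elliptic transformations. By the second formula for $Y_+$, the equation $\lapH_m\phi=0$ is equivalent to $\partial_{\ov z}\,\xiH_{k,m}\phi=0$.

The definitions give $[X_-,Y_-]=0$, $[X_-,Y_+]=-Y_-$, and
\begin{equation}\label{eq:comm}
[Y_-,Y_+]=-2\pi m .
\end{equation}
Hence $D_m$ and $\xi_{k,m}$ commute with $Y_+$ and $Y_-$. Expanding $Y_+^2$ gives
\[
X_+^{k-2}+\tfrac1{4\pi m}Y_+^2=\tfrac1{4\pi m}L_m+\big(k-\tfrac52\big)y^{-1}=\tfrac1{4\pi m}\,y^{\frac52-k}L_m\,y^{k-\frac52}.
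\]
Multiply on the right by $2D_m$ and use $Y_+^2Y_-^2=(\lapH_m+2\pi m)\lapH_m$. The result is
\[
\cC_{k,m}=\tfrac1{2\pi m}\,y^{\frac52-k}L_m\,\xi_{k,m}+\tfrac1{8\pi^2m^2}(\lapH_m)^2+\tfrac{2k-3}{4\pi m}\lapH_m ,
\]
which extends the factorization recorded in \cite[Section~3]{BRR} for functions meromorphic in $z$. Thus
\begin{equation}\label{eq:heat}
\text{if }\lapH_m\phi=0,\text{ then}\qquad \cC_{k,m}\phi=0\iff L_m\,\xi_{k,m}\phi=0 .
\end{equation}

The next lemma is the standard Bochner-Kodaira argument on an elliptic curve.

\begin{lemma}\label{lem:stokes}
Let $\psi$ be smooth on $\HH\times\C$ and elliptic of index $m$.
\begin{enumerate}[(1)]
\item If $\lapH_m\psi=0$, then $Y_-\psi=0$. If in addition $m<0$, then $\psi=0$.
\item If $Y_+\psi=0$ and $m>0$, then $\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau$. For smooth elliptic $a,b$ of index $m$, the function $a\,\ov b\,e^{-4\pi mv^2/y}$ is $\Lambda_\tau$-periodic. Let $\langle a,b\rangle$ be its integral over $\C/\Lambda_\tau$. Integration by parts gives $\langle Y_+a,b\rangle=-y^{-1}\langle a,Y_-b\rangle$. Together with \eqref{eq:comm}, this yields
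\[
\|Y_-\psi\|^2=-y\,\langle\lapH_m\psi,\psi\rangle
\qquad\text{and}\qquad
y\,\|Y_+\psi\|^2-y^{-1}\|Y_-\psi\|^2=2\pi m\,\|\psi\|^2 .
\]
All assertions follow from these two identities.
\end{proof}

\section{$\rH$-harmonic forms and theta series}\label{sec:forms}

Call $\phi$ \emph{admissible} if it is locally on $\HH\times\C$ a quotient of real-analytic functions, and if its singular set meets each fiber $\{\tau\}\times\C$ in a discrete set. Here a point is singular if $\phi$ does not extend real-analytically to it. A function of $\tau$ is \emph{moderate} if, where defined, it is $O(e^{ay})$ for some $a>0$ as $y\to\infty$, uniformly in $x$.

A \emph{torsion section} is a curve $z=\alpha\tau+\beta$ with $\alpha,\beta\in\Q$. It is \emph{polar} for $\phi$ if it lies in the singular set. ``Almost all'' torsion sections means all but finitely many classes $(\alpha,\beta)$ modulo $\Z^2$. For admissible elliptic $\phi$, almost all torsion sections are non-polar, since $\C/\Lambda_\tau$ is compact.

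\begin{definition}[{\cite[Definition~3.4]{BRR}}]\label{def:forms}
The space $\MJ^{\Delta,\rH}_{k,m}$ consists of the admissible functions $\phi$ such that
\begin{enumerate}[(a)]
\item $\phi$ is invariant of weight $k$ and index $m$,
\item $\lapH_m\phi=0$ and $\cC_{k,m}\phi=0$,
\item $\phi$ is moderate on every non-polar torsion section.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:half}
In \cite{BRR}, both $k$ and $m$ lie in $\frac12\Z$, but no multiplier system is used. For $\phi\neq0$, invariance under $(I,-1)\in\Mp$ forces $k\in\Z$. Replacing $\tau$ by $\tau+1$ in the elliptic law forces $m\in\Z$. Likewise, the representation $\check\rho_m$ below is only defined for $m\in\Z$, and $M^!_{k-\frac12,\check\rho_m}=0$ unless $k\in\Z$. So we lose nothing by proving the theorems for integers $k$ and $m$.
\end{remark}

Let $m>0$, and let $\theta_m$ be the column vector with entries
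\[
\theta_{m,l}:=\sum_{r\equiv l\bmod 2m}q^{r^2/4m}\zeta^r\qquad(0\le l<2m).
\]
We recall from \cite[\S5]{EZ} that, for each $\tau$, these $2m$ functions form a basis of the entire functions of $z$ that are elliptic of index $m$. They are annihilated by $L_m$, and $\theta_m|_{\frac12,m}\gamma=U(\gamma)\theta_m$, where $U$ is the unitary Weil representation.

In the convention of \cite{BRR}, a vector-valued function has \emph{type} $\check\rho_m$ if slashing by $\gamma$ multiplies it by $U(\gamma)$, and type $\rho_m$ if it is multiplied by $\ov{U(\gamma)}$. The space $M^!_{\kappa,\check\rho_m}$ consists of the moderate holomorphic maps $\HH\to\C^{2m}$ of weight $\kappa$ and type $\check\rho_m$. By the facts just recalled, a real-analytic function that is holomorphic in $z$ and skew-invariant of weight $k$ and index $m$ can be written uniquely as
\begin{equation}\label{eq:thetadec}
\sum_l\ov{h_l(\tau)}\,\theta_{m,l},\qquad\text{with $(h_l)_l$ real-analytic of weight $k-\tfrac12$ and type $\check\rho_m$.}
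\end{equation}

Finally, we need the following case of \cite[Theorem~3.7]{BF}. (Take the lattice there to be the sum of $(\Z,-mx^2)$ and a hyperbolic plane.)

\begin{theorem}[Bruinier-Funke]\label{thm:BF}
Let $\kappa\in\frac12+\Z$ and $g\in M^!_{2-\kappa,\check\rho_m}$. There is a moderate real-analytic $f:\HH\to\C^{2m}$ of weight $\kappa$ and type $\rho_m$ with $-2iy^\kappa\partial_{\ov\tau}f=\ov g$.
\end{theorem}

\section{Singularities of $\rH$-harmonic functions}\label{sec:singularities}

In this section we prove Theorem~\ref{thm:structure}. The following local statement is the heart of the paper.

\begin{proposition}\label{prop:poles}
Let $\phi$ be admissible with $\lapH_m\phi=\cC_{k,m}\phi=0$. Then $Y_-\phi$ and $\xi_{k,m}\phi$ have no singularities. Moreover, $\phi$ is locally the sum of a real-analytic function and a meromorphic function of $(\tau,z)$, and it is meromorphic if $Y_-\phi=\xi_{k,m}\phi=0$.
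\end{proposition}

\begin{proof}
Fix $P\in\HH\times\C$. The ring $\cO$ of real-analytic germs at $P$ is the ring of convergent power series, centered at $P$, in the four variables $\tau,\ov\tau,z,\ov z$. It is factorial, and coprime germs remain coprime at nearby points \cite[Chapter~0, \S1]{GH}. Write $\phi$ as a reduced fraction, and let $p$ be a prime factor of the denominator. Then every zero of $p$ near $P$ is a singularity of $\phi$.

A partial derivative $\partial$ creates no pole along a prime where there was none, and
\[
\partial(ap^{-N})=-Na\,(\partial p)\,p^{-N-1}+(\partial a)\,p^{-N}.
\]
So $\partial$ raises the order of a pole along $p$ by at most one, and by exactly one if $p\nmid\partial p$.

We first show that $p\mid\partial_{\ov z}p$. From $Y_+Y_-\phi=0$ and \eqref{eq:comm} we get $Y_-Y_+^n\phi=-2\pi mn\,Y_+^{n-1}\phi$ for $n\geq1$. Hence
\[
Y_-^n\,(Y_+^n\phi)=n!\,(-2\pi m)^n\,\phi .
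\]
Since $\phi$ has a pole along $p$, so does $Y_+^n\phi$. If $p\nmid\partial_{\ov z}p$, then the pole of $\phi$ has order greater than $n$ for every $n$, which is absurd.

Next, $p\nmid\partial_zp$. Otherwise the ideal $(p)$ is stable under both $\partial_z$ and $\partial_{\ov z}$, so all derivatives $\partial_z^{a}\partial_{\ov z}^{b}\,p$ vanish at $P$. Then $p$ vanishes on a neighborhood of $P$ in its fiber, contrary to admissibility.

It follows that $Y_+$ raises the order of any pole along $p$ by exactly one, and $L_m$ raises it by exactly two. But $Y_+$ annihilates $Y_-\phi$, and $L_m$ annihilates $\xi_{k,m}\phi$ by \eqref{eq:heat}. So neither $Y_-\phi$ nor $\xi_{k,m}\phi$ has a pole along $p$. This holds for every $p$, and therefore both lie in $\cO$.

By \eqref{eq:xi}, both $\partial_{\ov z}\phi$ and $\partial_{\ov\tau}\phi$ now lie in $\cO$. Termwise integration gives $\phi_0\in\cO$ with the same two derivatives, and we take $\phi_0=0$ if they vanish. The fraction $\phi-\phi_0$ is independent of $\ov\tau$ and $\ov z$, so it is meromorphic.
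\end{proof}

We also need to transfer the growth condition from $\phi$ to theta coefficients.

\begin{lemma}\label{lem:growth}
Let $\phi$ be as in Proposition~\ref{prop:poles}, and suppose that almost all torsion sections are non-polar with $\phi$ moderate on them. Put $n=|m|$, and let either $b_l=\theta_{n,l}$ for all $l$, or $b_l=\ov{\partial_z\theta_{n,l}}$ for all $l$. Suppose that
\[
\partial_{\ov\tau}\phi=y^s\sum_{l\bmod 2n}a_l(\tau)\,b_l(\tau,z)\qquad\text{for }z\in\R,
\]
where $s\in\R$ and each $a_l$ is holomorphic or antiholomorphic on $\HH$. Then each $a_l$ is moderate.
\end{lemma}

\begin{proof}
Fix $l$. Choose $\beta\in\Q$ such that $b:=b_l(\,\cdot\,,\beta)$ is not identically zero, and such that the sections $z=\beta+\frac j{2n}$ $(0\le j<2n)$ are non-polar with $\phi$ moderate on them. This excludes finitely many $\beta$ modulo $\Z$. By Proposition~\ref{prop:poles}, the restrictions of $\phi$ to these sections can only have poles as singularities, and by moderate growth they have none for large $y$.

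For all $l'$ we have $b_{l'}(\tau,z+\frac1{2n})=e(\pm\frac{l'}{2n})\,b_{l'}(\tau,z)$, with a fixed sign. Hence the moderate function
\[
F(\tau):=\frac1{2n}\sum_{j=0}^{2n-1}e\Big(\mp\frac{lj}{2n}\Big)\,\phi\Big(\tau,\beta+\frac j{2n}\Big)
\]
satisfies $\partial_{\ov\tau}F=y^sa_lb$. Either $b$ or $\ov b$ is a nonzero convergent power series in $q^{1/4n}$, so $1/b$ and its first derivatives are moderate. Let $\chi$ be a smooth radial function of integral $1$ supported in the unit disc. For large $\operatorname{Im}\tau_0$, the mean value property gives
\[
a_l(\tau_0)=\int\chi(\tau-\tau_0)\,a_l(\tau)\,dx\,dy=-\int F(\tau)\,\partial_{\ov\tau}\Big(\frac{\chi(\tau-\tau_0)}{y^s\,b(\tau)}\Big)\,dx\,dy .
\]
The right-hand side is moderate in $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The operators $\xiH_{k,m}$ and $Y_-$ have the same kernel, so (1) is Lemma~\ref{lem:stokes}~(1). Now let $\phi\in\MJ^{\Delta,\rH}_{k,m}$. The functions $Y_-\phi$ and $\xi_{k,m}\phi$ are elliptic of index $m$, and they are smooth by Proposition~\ref{prop:poles}.

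Let $m<0$. Since $\xi_{k,m}$ commutes with $\lapH_m$, Lemma~\ref{lem:stokes}~(1) gives $\xi_{k,m}\phi=0$. If also $Y_-\phi=0$, then $\phi$ is meromorphic by Proposition~\ref{prop:poles}. This proves (2) and (3) for $m<0$.

Let $m>0$. Lemma~\ref{lem:stokes}~(2), applied to $Y_-\phi$, gives $Y_-\phi=0$. This proves (4). It also shows that $\xi_{k,m}\phi$ is holomorphic in $z$, so that by \eqref{eq:thetadec}
\[
-2iy^{k-\frac12}\partial_{\ov\tau}\phi=\xi_{k,m}\phi=\sum_l\ov{g_l}\,\theta_{m,l},
\]
where $g$ has weight $\frac52-k$ and type $\check\rho_m$. The equation $L_m\xi_{k,m}\phi=0$ says that $g$ is holomorphic, and $g$ is moderate by Lemma~\ref{lem:growth}. Take $f$ from Theorem~\ref{thm:BF} with $\kappa=k-\frac12$, and put $\psi:=\sum_lf_l\,\theta_{m,l}$. Then $\psi$ is real-analytic, invariant, holomorphic in $z$, and moderate on all torsion sections, and $\xi_{k,m}\psi=\xi_{k,m}\phi$. By \eqref{eq:heat}, we have $\psi\in\J^{\Delta,\rh}_{k,m}$. Hence $\phi-\psi\in\MJ^{\delta,\rh}_{k,m}$, which proves (2) and (3) for $m>0$.
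\end{proof}

\section{The theta-like decomposition}\label{sec:theta}

In this section $m>0$, and the forms under study have index $-m$. We construct the functions $\muh_{m,l}$ and then prove Theorem~\ref{thm:theta}.

When two forms are subtracted, poles along a torsion section may cancel, and condition (c) then asks for a new estimate. The following notion handles this. Let $K$ be the field of meromorphic functions on $\HH$ that are moderate and have a period $N\in\Z_{>0}$; these are meromorphic in $q^{1/N}$ at the cusp. Call a meromorphic function on $\HH\times\C$ \emph{tame} if, for all $\alpha,\beta\in\Q$, its Laurent coefficients in $z-\alpha\tau-\beta$ lie in $K$. Tame functions form a field which contains $K$ and all $\theta_{n,j}$, and they satisfy (c). The next lemma is a form of classical rational interpolation.

\begin{lemma}\label{lem:tame}
Let $\psi$ be admissible, meromorphic, and invariant of weight $k$ and index $-m$. If $\psi$ is moderate on almost all torsion sections, then it is tame.
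\end{lemma}

\begin{proof}
Choose $n>m$ such that, for uncountably many $\tau$, the function $\psi(\tau,\cdot\,)$ has fewer than $2n$ poles modulo $\Lambda_\tau$, counted with multiplicity. For such $\tau$, some nonzero combination of the $2n$ functions $\theta_{n,j}(\tau,\cdot\,)$ cancels these poles. The product is entire and elliptic of index $n-m$. So the family $(u_i)$ consisting of all $\psi\,\theta_{n,j}$ and all $\theta_{n-m,j}$ is linearly dependent on uncountably many fibers.

Consider the matrix $(u_i|_s)$, where $s$ runs over the non-polar torsion sections on which $\psi$ is moderate. Its entries lie in $K$. Each maximal minor has uncountably many zeros, and thus vanishes. So a nontrivial relation $\sum_ic_iu_i=0$ with $c_i\in K$ holds on all these sections, and by density it holds everywhere. It reads $\psi B=A$, where $B$ and $A$ are $K$-linear combinations of the $\theta_{n,j}$ and of the $\theta_{n-m,j}$. Each of these two families is linearly independent, so $B\neq0$. Hence $\psi=A/B$ is tame.
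\end{proof}

Put $E(w):=2\int_0^we^{-\pi t^2}dt$, $w_r:=\sqrt{y/m}\,(r+2mv/y)$, and $t_r:=q^{-r^2/4m}\zeta^{-r}$. For $0\le l<2m$, Zwegers's non-holomorphic series \cite{Zw1} takes the form
\[
R_l:=\frac12\sum_{r\equiv l\bmod 2m}\big(\sgn(r-l-m)-E(w_r)\big)\,t_r .
\]
For $a,b\in\{0,1\}$, let $\vartheta_{ab}:=\sum_{n\in\Z+a/2}q^{n^2/2}e\big(n(z+\frac b2)\big)$ be Jacobi's theta functions. Let $\Theta$ be one of the three products $\vartheta_{11}^{2m-1}\vartheta_{ab}$ with $(a,b)\ne(1,1)$. Then
\[
\Theta(\tau,z+1)=\varepsilon'\,\Theta(\tau,z),\qquad q^m\zeta^{2m}\,\Theta(\tau,z+\tau)=\varepsilon\,\Theta(\tau,z),
\]
where the signs $\varepsilon'=(-1)^{a+1}$ and $\varepsilon=(-1)^{b+1}$ are not both $1$. By Jacobi's transformation formulas \cite[Chapter~I]{Mum}, each $|_{m,m}\gamma$ permutes the three products up to constant factors. Write $\Theta=\sum_\nu c_\nu(\tau)\zeta^\nu$, where $\nu$ runs over $\Z$ if $\varepsilon'=1$ and over $\Z+\frac12$ otherwise. Define
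\begin{equation}\label{eq:muhat}
F_l^\Theta:=\frac{t_l}{\Theta}\sum_\nu\frac{c_\nu(\tau)\,\zeta^\nu}{1-\varepsilon q^{l-\nu}},
\qquad
\muh_{m,l}:=R_l+\frac13\sum_\Theta F_l^\Theta .
\end{equation}
The condition on the signs ensures that no factor $1-\varepsilon q^{l-\nu}$ vanishes.

The $F_l^\Theta$ are Appell sums of the kind introduced in \cite{Zw2}. The idea of characterizing Appell sums by a difference equation appears in Polishchuk \cite{Pol} and Zwegers \cite{Zw1}; see also Bouaziz \cite{Bou} for the role of $R_l$ as a $\ov\partial$-primitive.

\begin{proposition}\label{prop:mu}
\
\begin{enumerate}[(1)]
\item Each $R_l$ is real-analytic and moderate on all torsion sections. Each $F_l^\Theta$ is admissible and tame.
\item We have $\xiH_{\frac12,-m}R_l=-\theta_{m,l}$ and $D_{-m}R_l=0$, and the same holds for $\muh_{m,l}$.
\item The vector $(\muh_{m,l})_l$ is elliptic of index $-m$, and it has weight $\frac12$ and type $\rho_m$.
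\end{enumerate}
\end{proposition}

\begin{proof}
(1) Expanding $w_r^2$ gives
\begin{equation}\label{eq:gauss}
e^{-\pi w_r^2}\,t_r=e^{-4\pi mv^2/y}\;\ov{q^{r^2/4m}\zeta^r}.
\end{equation}
The function $E$ is odd, and $|1-E(w)|\le|e^{-\pi w^2}|$ for $\operatorname{Re}w\ge0$. When $v/y$ is bounded, $\sgn(r-l-m)=\sgn(w_r)$ outside a fixed finite set of $r$. The other terms of $R_l$ are therefore dominated by \eqref{eq:gauss}. This gives convergence and moderate growth on torsion sections. The Gaussian decay in $r$ persists when $x,y,u,v$ have small imaginary parts, so $R_l$ is real-analytic.

The factors $1-\varepsilon q^{l-\nu}$ are uniformly bounded away from $0$ on each half plane $y\ge y_0>0$. So the sum over $\nu$ in \eqref{eq:muhat} converges like the theta series $\Theta$. Both are holomorphic, with periodic and moderate Taylor coefficients along each torsion section, and the same is true of $t_l$. Hence $F_l^\Theta$ is tame. It is admissible because $\Theta$ vanishes identically on no fiber.

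(2) We have $Y_-w_r=\sqrt{my}$ and $X_-w_r=\frac y2w_r$. By \eqref{eq:gauss},
\begin{equation}\label{eq:YR}
Y_-R_l=-\sqrt{my}\;e^{-4\pi mv^2/y}\;\ov{\theta_{m,l}},
\end{equation}
which is the first claim. The second follows from
\[
D_{-m}E(w_r)=\tfrac y{4\pi}\big(2\pi w_rE'(w_r)+E''(w_r)\big)=0 .
\]
Both operators annihilate the meromorphic functions $F_l^\Theta$.

(3) The functions $R_l$ and $F_l^\Theta$ have period $1$ in $z$. Put $(\sigma\phi)(\tau,z):=q^{-m}\zeta^{2m}\phi(\tau,z-\tau)$. In the series $R_l$, this operator replaces $t_r$ and $w_r$ by $t_{r-2m}$ and $w_{r-2m}$, so $\sigma R_l=R_l+t_l$. It multiplies $t_l\zeta^\nu/\Theta$ by $\varepsilon q^{l-\nu}$, so $\sigma F_l^\Theta=F_l^\Theta-t_l$. Thus $\mu^\Theta:=(R_l+F_l^\Theta)_l$ is a vector $\mu$ with the following properties:
\begin{equation}\label{eq:char}
\mu\text{ is elliptic of index }-m,\qquad \xiH_{\frac12,-m}\,\mu=-\theta_m,\qquad \Theta\mu\text{ is real-analytic on }\HH\times\C .
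\end{equation}
It is the only one. Indeed, if $d$ is the difference of two such vectors, then $\Theta d$ is entire in $z$, and the shifts by $1$ and $\tau$ multiply it by $\varepsilon'$ and $\varepsilon$. It is constant in $z$ by Liouville's theorem, and it is zero because one of the signs is $-1$.

Let $\gamma\in\Mp$, and let $\Theta'$ be the product proportional to $\Theta|_{m,m}\gamma$. The operator $\xiH_{\frac12,-m}$ is antilinear and covariant, and $|^{\sk}_{\frac12,m}=|_{\frac12,m}$. Hence $\ov{U(\gamma)}^{\,-1}\mu^\Theta|_{\frac12,-m}\gamma$ satisfies \eqref{eq:char} for $\Theta'$. By uniqueness, $\mu^\Theta|_{\frac12,-m}\gamma=\ov{U(\gamma)}\,\mu^{\Theta'}$. Averaging over $\Theta$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
For $h\in M^!_{k-\frac12,\check\rho_m}$, put $\Phi_h:=\sum_lh_l\,\muh_{m,l}$. By Proposition~\ref{prop:mu}, this function is admissible, it satisfies (a) and (c), and
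\begin{equation}\label{eq:Phi}
\xi_{k,-m}\Phi_h=0,\qquad \xiH_{k,-m}\Phi_h=-\sum_l\ov{h_l}\,\theta_{m,l}.
\end{equation}
The last sum is holomorphic in $z$, so $\lapH_{-m}\Phi_h=0$. By \eqref{eq:heat}, we get $\Phi_h\in\MJ^{\delta,\rH}_{k,-m}$. The same sum vanishes only for $h=0$, which gives injectivity.

Conversely, let $\phi$ be admissible of weight $k$ and index $-m$, with (a), (b), and $\xi_{k,-m}\phi=0$. In place of (c), assume only that $\phi$ is moderate on almost all torsion sections. By Proposition~\ref{prop:poles}, $\xiH_{k,-m}\phi$ has no singularities. By \eqref{eq:thetadec}, it equals $-\sum_l\ov{h_l}\,\theta_{m,l}$ for a real-analytic $h$ of weight $k-\frac12$ and type $\check\rho_m$. Equivalently,
\[
Y_-\phi=\sum_lh_l\,Y_-R_l .
\]
Apply $D_{-m}$, which commutes with $Y_-$ and annihilates $\phi$ and the $R_l$. We obtain $\sum_l(\partial_{\ov\tau}h_l)\,Y_-R_l=0$, so $h$ is holomorphic by \eqref{eq:YR}. For real $z$, the equation $D_{-m}\phi=0$ and \eqref{eq:YR} give
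\[
\partial_{\ov\tau}\phi=\frac{Y_-^2\phi}{8\pi imy^2}=\frac1{8\pi\sqrt{my}}\sum_lh_l\;\ov{\partial_z\theta_{m,l}} .
\]
Hence $h\in M^!_{k-\frac12,\check\rho_m}$ by Lemma~\ref{lem:growth}.

By \eqref{eq:Phi}, the difference $\psi:=\phi-\Phi_h$ is annihilated by $Y_-$ and $\xi_{k,-m}$. It is meromorphic by Proposition~\ref{prop:poles} and tame by Lemma~\ref{lem:tame}. Thus $\psi\in\MJ^{\delta,\rh}_{k,-m}$, which gives surjectivity.

Finally, $\phi-\sum_lh_lR_l$ is tame, so $\phi$ satisfies (c) in full. The weaker growth condition is preserved under sums. This confirms that the two spaces in the quotient are vector spaces.
\end{proof}

It remains to compare \eqref{eq:muhat} with the original definition.

\begin{remark}\label{rem:printed}
Denote by $\mu^*_l$ the function called $\muh_{m,l}$ in \cite[Section~5]{BRR}. It is the sum of a meromorphic term, whose poles lie in $\frac1{4m}+\Lambda_\tau$, and the term
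\[
(-1)^{m+1}\tfrac i2\,t_{l+m}\,R\big(2mz+(l+m)\tau-\tfrac{2m+1}2;\,2m\tau\big),
\]
where
\[
R(z;\tau)=\sum_{n\in\Z+\frac12}\Big(\sgn(n)-E\big(\sqrt{2y}\,(n+\tfrac vy)\big)\Big)(-1)^{n-\frac12}q^{-n^2/2}\zeta^{-n}.
\]
The substitution $r=2mn+l+m$ turns this term into $R_l$. So $\mu^*_l-\muh_{m,l}$ is meromorphic, and the map in Theorem~\ref{thm:theta} agrees with that of \cite{BRR} modulo meromorphic functions.

Some correction is necessary. Suppose that $h\in M^!_{k-\frac12,\check\rho_m}$ and that $\phi=\sum_lh_l\mu_l^*$ is invariant. Its singularities lie in $\frac1{4m}+\Lambda_\tau$. By invariance under $(\tau,z)\mapsto(-1/\tau,z/\tau)$, they also lie in the disjoint set $\frac\tau{4m}+\Lambda_\tau$. So there are none, and $\phi=0$ by Lemma~\ref{lem:stokes}~(1). Applying $\xiH_{k,-m}$ gives $h=0$.
\end{remark}

\end{document}
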